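# Scattering expansion for localization in quasi-one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the scattering expansion of Culver, Sathe, and Roy from one channel to any number of channels, in the orthogonal and unitary classes, and prove that it is asymptotic to all orders. The scatterers must mix the channels, but their phases need not be uniformly or even continuously distributed. Each order of the cumulant generating function of the logarithms of the transmission eigenvalues is a symmetric polynomial fixed by single-site averages. Through fourth order in the reflection strength, three explicit constants give the localization length, the whole Lyapunov spectrum, and the growth rate of every joint cumulant. We also obtain the correlations between transmission and reflection phases. As an application, we find the localization length of a quantum walk on a cylinder at any circumference and any strength of phase disorder.

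***Introduction.***—Many explicit results on Anderson localization assume that scattering phases are uniformly distributed [1]. Culver, Sathe, and Roy [2,3] avoided this assumption for a single channel by expanding in the reflection strength of one scatterer. They obtained a formal series for the localization length, evaluated it through fourth order (extending the second-order result of [4]), and gave an ansatz for the joint distribution of transmission and phase. They left the case of many channels open.

For many channels, the analogue of phase uniformity is the isotropy assumption of Dorokhov, Mello, Pereyra, and Kumar (DMPK) [5], which yields equally spaced Lyapunov exponents. Equal spacing also follows at second order from a weaker "random phase property" [6]. Weak perturbations of a non-random transfer matrix have been studied by diffusion methods [7], and at higher orders when its eigenvalues have distinct moduli [8]. Grabsch [9] recently found the exact Lyapunov spectrum for an isotropic white-noise potential in the unitary class. We know of no general calculation beyond leading order for weak scatterers with non-isotropic phases.

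In this Letter, we carry out that calculation. Our first main result is an expansion of every Lyapunov exponent to all orders, with a remainder bound and closed formulas through fourth order. Our second main result is the corresponding expansion of the joint distribution of transmission eigenvalues and reflection phases. For one channel, these results prove the localization-length formula of [2] and add the fourth-order terms of the higher cumulants.

The main observation is that a symmetry of spherical functions, familiar from the isotropic theory [10], holds at every order without isotropy. Its single-channel form is a known symmetry of the generalized Lyapunov exponent [11]. We also use the transfer operator of [12] and the contraction method of Le Page [13]. Removing the phase dependence order by order is an idea used in [4,7] and, for perturbations of random rotations, in [14].

***Setup.***—We take $N$ independent and identically distributed scatterers with $M$ channels. Each has an $S$ matrix

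$$
\mathcal S=\begin{pmatrix}t&r'\\ r&t'\end{pmatrix},\qquad t=u\sqrt{1-r^\dagger r},\quad t'=\sqrt{1-rr^\dagger}\,u',\quad r'=-ur^\dagger u', \tag{1}
$$

with $u,u'$ unitary. We set $r=\lambda\hat r$ with $\|\hat r\|\le1$, and expand in $\lambda$ at a fixed joint distribution of $(u,u',\hat r)$. Angle brackets denote disorder averages. The unitary class ($\beta=2$) has no further constraint, and the orthogonal class ($\beta=1$) has $r=r^T$ and $u'=u^T$.

The transfer matrix of one scatterer is

$$
g=ke^{\Xi},\qquad k=\begin{pmatrix}u&0\\0&u'^\dagger\end{pmatrix},\qquad \Xi=-\operatorname{artanh}\begin{pmatrix}0&r^\dagger\\ r&0\end{pmatrix}. \tag{2}
$$

It lies in $G=\mathrm U(M,M)$ for $\beta=2$, and in a subgroup $G\cong\mathrm{Sp}(2M,\mathbb R)$ for $\beta=1$. The block-diagonal matrices in $G$ form a compact group $K$.

Let $T_1\le\dots\le T_M$ be the transmission eigenvalues of the whole chain, and let $s_j=-\ln T_j$. The Lyapunov exponents are $\gamma_j=\lim\langle s_j\rangle/N$, and the localization length is defined by $2/L_{\rm loc}=\gamma_M$.

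The phases are defined by the singular value decomposition $r'_{1\dots N}=X\sqrt{1-T}\,Y^\dagger$, where $Y=\bar X$ for $\beta=1$. Pairs $b=(X,Y)$, taken modulo common column phases (signs for $\beta=1$), form a compact connected manifold $\mathcal B$. We write $b_N$ for the phases of the chain and $\int$ for the uniform average over $\mathcal B$. Forward scattering acts by $k\cdot b=(uX,u'^\dagger Y)$.

Our only assumption is a **mixing condition**: the closed group generated by the possible values of $k$ acts transitively on $\mathcal B$. Two generic values of $k$ suffice. For $M=1$, the condition reads $\langle(uu')^\ell\rangle\ne1$ for all $\ell\neq0$, which is the condition of [2]. Unless stated otherwise, constants in $O(\cdot)$ and $\lesssim$ may depend on $M$, the disorder distribution, and the order of expansion, but not on $N$ or $\lambda$.

Let $\mathcal V$ be the space of complex $M\times M$ matrices (symmetric for $\beta=1$), with inner product $(\Theta,\Theta')=\operatorname{Re}\operatorname{tr}\Theta^\dagger\Theta'$ and norm $|\Theta|$. We define

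$$
U\Theta=u\Theta u',\qquad \rho_j=1+\beta(M-j),\qquad D=\sum_j\rho_j=\dim_{\mathbb C}\mathcal V .
$$

An average of unitary maps fixes a vector only if almost all of them fix it. Also, every $K$ orbit in $\mathcal V$ is an image of $\mathcal B$, by the singular value decomposition. Hence a polynomial on $\mathcal V$ that is fixed by averaging over $U$ is $K$ invariant. It follows that $\alpha_\ell=(1-\langle U^{\otimes\ell}\rangle)^{-1}$ exists on complex symmetric tensors of rank $\ell\ge1$, and that the only fixed real quadratic forms are multiples of $|\Theta|^2$.

***Scattering expansion of the localization length.***—We introduce variables $q_j$ conjugate to $s_j$, and write $\nu_j=\rho_j+2q_j$ and $\partial_j=\partial/\partial q_j$. Our first main result is the following.

*For each $m\ge1$ there is a symmetric polynomial $\Lambda_m$ of degree at most $m$ in $\nu_1^2,\dots,\nu_M^2$, vanishing at $q=0$ and determined by finitely many single-site averages, such that for every $n$ and $N$,*

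$$
\langle s_j\rangle=N\sum_{m=1}^n\lambda^{2m}\,\partial_j\Lambda_m\big|_{q=0}+O(N\lambda^{2n+2})+O(1). \tag{3}
$$

Writing $\Lambda_m$ in terms of power sums shows that the order $\lambda^{2m}$ of $\gamma_j$ is an odd polynomial in $\rho_j$ of degree at most $2m-1$. In particular, with $I_m=\sum_j(\nu_j^{2m}-\rho_j^{2m})$,

$$
\lambda^2\Lambda_1+\lambda^4\Lambda_2=\frac A4I_1+\frac B8I_2+\frac C{32}I_1^2,\qquad \gamma_j=A\rho_j+B\rho_j^3+O(\lambda^6). \tag{4}
$$

To give the three constants, we define

$$
\begin{aligned}
Z_1&=\alpha_1\langle r'\rangle,\\
Z_2&=\alpha_2\langle r'\otimes r'+r'\otimes UZ_1+UZ_1\otimes r'\rangle,\\
Z_3&=\alpha_1\big\langle U\big(Z_2[r]-\tfrac12r^\dagger rZ_1-\tfrac12Z_1rr^\dagger\big)\big\rangle,\\
\Gamma&=\operatorname{Re}\operatorname{tr}\big\langle r^\dagger r+\tfrac12(r^\dagger r)^2-2r(Z_1+Z_3)-rZ_2[r]\big\rangle,
\end{aligned} \tag{5}
$$

where $(\Theta\otimes\Theta')[r]=\Theta r\Theta'$. We also need

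$$
\xi=r'+UZ_1-Z_1,\qquad y=\alpha_1^\dagger\langle U^\dagger\xi\rangle,\qquad \Gamma_2=\langle|\xi|^2\rangle .
$$

Here $\langle\xi\rangle=0$, and $\Gamma_2=\langle|r|^2\rangle-2\operatorname{Re}\operatorname{tr}(\langle r\rangle Z_1)$ is the second-order part of $\Gamma$.

Regarding $\mathcal V$ as a real vector space, let $\Omega$ be the unique traceless symmetric operator that satisfies

$$
\Omega=\langle U\Omega U^\dagger\rangle+\langle\xi\,(\xi,\cdot)\rangle-\Gamma_2/(2D).
$$

For a quartic form $Q$, written as a symmetric function of four arguments, put

$$
\kappa[Q]=\big\langle Q(\xi,\xi,\xi,\xi+4y)+6\,Q(\xi,\xi+2y;U\Omega U^\dagger)\big\rangle. \tag{6}
$$

In the second term, the last two arguments are contracted with $U\Omega U^\dagger$. Finally, let

$$
H(\Theta)=\operatorname{tr}(\Theta^\dagger\Theta)^2-h|\Theta|^4,\qquad h=\frac{2D}{M(D+1)}.
$$

Then

$$
A=\frac\Gamma D-[1+\beta(D-1)]B,\qquad B=\eta_\beta\,\kappa[H],\qquad C=\frac{\kappa[\,|\cdot|^4]}{D(D+1)}-\frac{\Gamma_2^2}{D^2}-4hB, \tag{7}
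$$

where $B=0$ for $M=1$, and otherwise

$$
\eta_1=\frac{2(M^2+M+2)}{M^2(M^2-1)(M+2)(M+3)},\qquad \eta_2=\frac{M^2+1}{4M^2(M^2-1)^2}.
$$

Since $\rho_M=1$, the localization length is given by

$$
\boxed{\ \frac2{L_{\rm loc}}=\frac\Gamma D-\beta(D-1)B+O(\lambda^6).\ } \tag{8}
$$

For $M=1$, the quantities $Z_1,Z_2,Z_3$ are the constants $\gamma^{(1)},\gamma^{(2)},\gamma_1^{(3)}$ of [2], and (8) is the main formula of that work. For general $M$, non-uniform phases change the scale of the DMPK spectrum at leading order but keep its equal spacing. The first change in its shape is the cubic term in (4).

We now prove (3) in four steps. The constants (7) are calculated in Appendix A.

*(i) Transfer operator.* Write $b$ as the $2M\times M$ matrix $\binom XY/\sqrt2$. Its columns are orthonormal and span a subspace on which the current vanishes. For $g\in G$, the Gram–Schmidt procedure gives $gb=(g\cdot b)\Delta$, with $\Delta$ upper triangular and positive on the diagonal. Current conservation ensures that $g\cdot b\in\mathcal B$. The quantities $\sigma_j(g,b)=2\ln\Delta_{jj}$ vanish for $g\in K$ and satisfy $\sigma(g'g,b)=\sigma(g',g\cdot b)+\sigma(g,b)$. We define

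$$
(P_qf)(b)=\big\langle e^{q\cdot\sigma(g,b)}f(g\cdot b)\big\rangle, \tag{9}
$$

and denote its Taylor coefficients in $\lambda$ by $P^{(i)}$. The power $P_q^N$ is the same average with $g$ replaced by $g_N\cdots g_1$.

Let $E_m$ be the finite-dimensional space of functions on $\mathcal B$ that are polynomials of degree at most $2m$ in $b$ and $\bar b$. Along the flow generated by $\Xi$,

$$
\dot b=\Xi b-b\dot\Delta,\qquad \dot\Delta+\dot\Delta^\dagger=2b^\dagger\Xi b,\qquad\dot\sigma_j=2(b^\dagger\Xi b)_{jj}. \tag{10}
$$

Thus $P^{(i)}$ maps $E_m$ into $E_{m+i}$ and has degree at most $i$ in $q$. By the mixing condition, $1-P^{(0)}$ is invertible on the functions of zero mean in $E_m$.

*(ii) Recursion.* We solve $P_q\psi=\mu\psi$ with formal series $\psi=\sum\lambda^m\psi_m$ and $\mu=\sum\lambda^m\mu_m$, where $\psi_0=\mu_0=1$ and $\int\psi_m=0$ for $m\ge1$:

$$
\mu_m=\sum_{i=1}^m\int P^{(i)}\psi_{m-i},\qquad \psi_m=(1-P^{(0)})^{-1}\sum_{i=1}^m(P^{(i)}-\mu_i)\psi_{m-i}. \tag{11}
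$$

The last sum lies in $E_m$ and has zero mean, so each step is a solvable finite linear system. At $q=0$ the solution is $\psi=\mu=1$.

*(iii) Symmetry.* The vector $\sigma/2$ is the Iwasawa projection for $G$. The positive restricted roots are $x_i\pm x_j$ ($i<j$) with multiplicity $\beta$ and $2x_j$ with multiplicity one, so their half sum is $\rho$. Harish-Chandra's theorem [15, Ch. IV, Theorem 4.3] states that the spherical function

$$
\varphi_\nu(g)=\int e^{(\nu-\rho)\cdot\sigma(g,b)/2}
$$

is invariant under the Weyl group, which here consists of all permutations and sign changes of the $\nu_j$.

Give successive scatterers independent strengths $\lambda_1,\dots,\lambda_\ell$. Then $\int P^{(i_1)}\cdots P^{(i_\ell)}1$ is the coefficient of $\lambda_1^{i_1}\cdots\lambda_\ell^{i_\ell}$ in $\langle\varphi_\nu(g_\ell\cdots g_1)\rangle$. It is therefore a Weyl-invariant polynomial in $\nu$ of degree at most $i_1+\dots+i_\ell$. It vanishes if this sum is odd, because conjugation by $\operatorname{diag}(i,-i)\in K$ reverses all the strengths and preserves $\varphi_\nu$.

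By the Cayley–Hamilton theorem, the inverse in (11) is a polynomial in $P^{(0)}$ with coefficients independent of $q$. By induction, $\mu_m$ is a $q$-independent linear combination of products of the integrals just described, of total order $m$. Hence $\ln\mu=\sum_m\lambda^{2m}\Lambda_m$, with $\Lambda_m$ of the stated form.

*(iv) Remainder.* Truncate $\psi$ and $\mu$ after order $2n+1$. Taylor's theorem gives

$$
P_q\psi=\mu\psi+O(\lambda^{2n+2}) \tag{12}
$$

in $C^1(\mathcal B)$, uniformly for bounded complex $q$. Differentiating at $q=0$ gives

$$
\langle\sigma_j(g,b)\rangle=\partial_j\mu+(1-P_0)\partial_j\psi+O(\lambda^{2n+2}).
$$

The middle term telescopes along the chain. Thus (3) holds with $\sigma_j(g_N\cdots g_1,b)$ in place of $s_j$, uniformly in $b$.

To compare $\sigma$ with $s$, we use the polar decomposition of the transfer matrix of the chain,

$$
g=k_1\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix}k_2,\qquad x_1\ge\dots\ge x_M\ge0 .
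$$

Here $k_1,k_2\in K$, $s_j=2\ln\cosh x_j$, and $b_N=k_1\cdot b_0$ with $b_0=(1,1)$. Let $v_j(b)$ be the wedge product of the first $j$ columns of $b$, so that $\sigma_1+\dots+\sigma_j=2\ln\|g^{\wedge j}v_j(b)\|$. Put

$$
n_j=\|g^{\wedge j}\|=e^{x_1+\dots+x_j},\qquad \tau_j(b)=|v_j(b_0)^\dagger v_j(b)|,\qquad \zeta=\min_{j\le M}(x_j-x_{j+1}),
$$

with $x_{M+1}=-x_M$. Separating the top singular direction gives

$$
\tau_j(k_2\cdot b)^2\le n_j^{-2}\|g^{\wedge j}v_j(b)\|^2\le\min\{1,\ \tau_j(k_2\cdot b)^2+e^{-2\zeta}\}. \tag{13}
$$

Each $\tau_j^2$ is a nonzero real-analytic function on a compact connected manifold, so a small negative power of it is integrable, and so is its logarithm. Hence $\int\sigma_j(g,b)=s_j+O(1)$ uniformly in $g$. This proves (3).

***Application to quantum walks.***—We place the two-component walk of [2] on a cylinder with sites $(n,a)$, $a\in\mathbb Z_M$. The coin is a rotation by $\theta$ times a phase $e^{i\varphi_{n,a}}$. The phases are independent and uniform in $[-W,W]$, with $0<W\le\pi$. After the coin, the two spin components move to $n\pm1$, and a symmetric, translation-invariant unitary $V$ acts on the transverse index. At quasienergy $\omega$, this is a $\beta=1$ problem with

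$$
u=V\Phi,\qquad r=-\lambda\Phi,\qquad \lambda=\sin\theta,\qquad\Phi=\operatorname{diag}\big(e^{i(\omega+\varphi_{n,a})}\big).
$$

The mixing condition holds whenever $V_{aa}V_{a+1,a}\ne0$. Indeed, the group generated by the values of $u$ contains all diagonal unitaries, and hence $V$. Its Lie algebra contains $iV|a\rangle\langle a|V^\dagger$, whose $(a+1,a)$ entry is nonzero. Conjugation by diagonal unitaries isolates this entry and its conjugate. These nearest-neighbor matrices and the diagonal ones generate $\mathfrak u(M)$.

Let $c_\ell=\sin(\ell W)/(\ell W)$, and let $e^{i\chi_a}$ be the eigenvalues of $V$. By uniqueness, $Z_1$ is translation invariant. If $z$ is its diagonal entry, then (5) reads

$$
Z_1=V^2\big\{\lambda c_1e^{i\omega}+e^{2i\omega}\big[c_1^2Z_1+(c_2-c_1^2)z\big]\big\}.
$$

Solving in the eigenbasis of $V$ and using $\Gamma_2=M\lambda^2+2M\lambda c_1\operatorname{Re}(e^{i\omega}z)$, we find

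$$
\frac2{L_{\rm loc}}=\frac{2\lambda^2}{M+1}\left[1+2c_1^2\operatorname{Re}\frac{\mathcal G}{1+(c_1^2-c_2)\mathcal G}\right]+O(\lambda^4),\qquad \mathcal G=\frac1M\sum_a\frac1{e^{-2i(\omega+\chi_a)}-c_1^2}. \tag{14}
$$

The bracket tends to zero as $W\to0$, provided that no $\omega+\chi_a$ is a multiple of $\pi$. It equals one at $W=\pi$, and it exceeds one just below $W=\pi$ if $\sum_a\cos2(\omega+\chi_a)>0$. For such quasienergies and sufficiently small $\theta$, the non-monotonic dependence on disorder found in [2] therefore persists at any circumference.

The fourth order contains an effect that is absent for one channel. At $W=\pi$, we have $Z_1=Z_2=Z_3=y=0$ and $\Gamma=M(\lambda^2+\lambda^4/2)$. Regard $U_n\cdots U_2r'_1$, once normalized, as the wavefunction of two bosons on the transverse ring. Let $\mathcal P_n$ be the average probability that they occupy the same site, and put

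$$
\mathcal N=\sum_{n\ge1}\Big(\mathcal P_n-\frac2{M+1}\Big).
$$

The sum converges, since the averaged occupation probabilities follow a doubly stochastic Markov chain that is irreducible (by mixing) and aperiodic (as $V_{aa}\neq0$).

Iterating the equation for $\Omega$ shows that its contraction with the quadratic form $\sum_a|\Theta_{aa}|^2$ is $M\lambda^2\mathcal N$. Since $H$ is $K$ invariant, (6) contracts $\Omega$ with the quadratic part of $\langle H(\lambda\Phi^\dagger+\Theta)\rangle$. This part is $-2h\lambda^2\sum_a|\Theta_{aa}|^2$ plus a multiple of $|\Theta|^2$. Hence $\kappa[H]=\lambda^4(M-hM^2-2hM\mathcal N)$, and

$$
\frac2{L_{\rm loc}}=\frac2{M+1}\left\{\lambda^2+\frac{\lambda^4}2\left[1+\frac{(M-1)(M+2)+4(M+1)\mathcal N}{M(M+3)}\right]\right\}+O(\lambda^6). \tag{15}
$$

Thus transverse motion affects the localization length, through $\mathcal N$, even when every local phase is uniform.

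***Joint probability distribution.***—We return to the general problem and assume that $\Gamma_2>0$, that is, that $\xi$ does not vanish almost surely. Our second main result, proved in Appendix B, is the following.

*There is a constant $c>0$ such that, for small $\lambda>0$, complex $|q|\le c\lambda^2$, and every Lipschitz function $F$ on $\mathcal B$,*

$$
\big\langle e^{q\cdot s}F(b_N)\big\rangle=e^{N\Lambda(q)}\Big[\mathcal A(q)\,p_q(F)+O_{\lambda,F}\big(e^{-c\lambda^2N}\big)\Big]. \tag{16}
$$

*Here $\Lambda$, $\mathcal A$, and the linear functional $p_q$ are analytic in $q$, with $\Lambda(0)=0$ and $\mathcal A(0)=p_q(1)=1$. The function $\Lambda$ has the asymptotic series $\sum_m\lambda^{2m}\Lambda_m$. For polynomial $F$, $p_q(F)$ has an asymptotic series determined by single-site averages, beginning with*

$$
p_q(F)=\int F\,\Big[1+2\sum_j(\rho_j+q_j)\operatorname{Re}(X^\dagger Z_1Y)_{jj}\Big]+O(\lambda^2). \tag{17}
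$$

*Both series may be differentiated at $q=0$ any number of times.*

Taking $q$ imaginary and of order $N^{-1/2}$ shows that $(s-N\gamma)/\sqrt N$ becomes Gaussian. By (4), its covariance is

$$
\Sigma_{jl}=2(A+3B\rho_j^2)\,\delta_{jl}+C\rho_j\rho_l+O(\lambda^6). \tag{18}
$$

Different transmission eigenvalues thus first become correlated at fourth order, through a term of rank one. More generally, a joint cumulant of order $\ell$ grows with $N$ at a rate $O(\lambda^{2\lceil\ell/2\rceil})$, and $A,B,C$ determine all these rates up to $O(\lambda^6)$.

For $M=1$, the violation of single-parameter scaling is tied to the third and fourth cumulants by two relations that do not depend on the model. At $q=0$ and up to $O(\lambda^6)$,

$$
\Lambda''''=2\Lambda'''=12(\Lambda''-2\Lambda').
$$

Equation (16) also shows that the phases have the limiting distribution $p_0$, and that

$$
\lim_{N\to\infty}\operatorname{Cov}\big(s_j,F(b_N)\big)=2\int F\operatorname{Re}(X^\dagger Z_1Y)_{jj}+O(\lambda^2). \tag{19}
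$$

At leading order, $\Gamma_2$ and $Z_1$ therefore fix the cumulant growth rates, the phase distribution, and the correlations (19). These $2D+1$ real numbers generalize the three scaling parameters of [2]. For $M=1$, (19) confirms the first-order phase-dependent mean obtained there from an ansatz.

***Conclusion.***—We have established the scattering expansion for any number of channels, with remainder bounds at every order. Weyl symmetry reduces the first two non-vanishing orders to three constants, which we calculated and applied to a quantum walk on a cylinder.

The series are asymptotic, and we make no claim that they converge. The mixing condition excludes models whose channels decouple at $\lambda=0$, such as the weakly disordered Anderson strip. Our bounds are also not uniform in $M$. Uniform bounds would be the next step toward the higher-dimensional problem proposed in [2].

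***Appendix A: The three constants.***—We find $B$ and $C$ from the highest powers of $q$, and then $A$ from the sum of the exponents.

Put $\Theta=X\operatorname{diag}(2q)Y^\dagger$. By (10), the part of $P^{(i)}$ of degree $i$ in $q$ is the $i$th Taylor coefficient of the operator $f\mapsto\langle e^{-(r^\dagger,\Theta)}f(k\cdot b)\rangle$. The formal eigenvalue $\tilde\mu$ of this operator therefore gives the part of each $\mu_m$ of degree $m$.

Its transpose is $f\mapsto\langle e^{(r',\Theta)}f(k^{-1}\cdot b)\rangle$. This has the same formal eigenvalue, as one sees by pairing the two eigenfunctions. We write the eigenfunction of the transpose as $e^{(Z_1,\Theta)}f(\Theta)$, so that

$$
\big\langle e^{(\xi,\Theta)}f(U^\dagger\Theta)\big\rangle=\tilde\mu f(\Theta).
$$

Let $f_m$ and $\tilde\mu_m$ be the terms of order $\lambda^m$, with $f_0=1$ and $\int f_m=0$ for $m\ge1$. Since $\langle\xi\rangle=0$, we have $f_1=0$. The second and third orders give

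$$
\tilde\mu_2=\frac{\Gamma_2|\Theta|^2}{4D},\qquad f_2=\tfrac12(\Theta,\Omega\Theta),
$$

$$
f_3(\Theta)-\langle f_3(U^\dagger\Theta)\rangle=\big\langle\tfrac16(\xi,\Theta)^3+(\xi,\Theta)f_2(U^\dagger\Theta)\big\rangle. \tag{A1}
$$

The fourth order gives

$$
\tilde\mu_4=\int\big\langle\tfrac1{24}(\xi,\Theta)^4+\tfrac12(\xi,\Theta)^2f_2(U^\dagger\Theta)+(\xi,\Theta)f_3(U^\dagger\Theta)\big\rangle .
$$

Since $\langle U^\dagger\xi\rangle=y-\langle U^\dagger\rangle y$, the last term equals the integral of $(y,\Theta)$ times the left side of (A1). Substituting the right side and comparing with (6), we obtain

$$
24\tilde\mu_4=\int\kappa\big[(\cdot,\Theta)^4\big]. \tag{A2}
$$

Averaging over $K$ projects orthogonally onto the invariant quartic forms. These are spanned by $|\Theta|^4$ and $H$, where $H=0$ if $M=1$. For the Gaussian weight $e^{-|\Theta|^2}$, Wick's theorem gives the means $D(D+1)$ for $|\Theta|^4$ and $2D^2/M$ for $\operatorname{tr}(\Theta^\dagger\Theta)^2$. So $H$ has zero Gaussian mean, which is equivalent to being orthogonal to $|\Theta|^4$ as a tensor. Consequently, for $w\in\mathcal V$,

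$$
\int(w,\Theta)^4=\frac{3|w|^4|\Theta|^4}{4D(D+1)}+3\eta_\beta H(w)H(\Theta) \tag{A3}
$$

with some constant $\eta_\beta$. The first term is the average over all rotations of $\mathbb R^{2D}$.

To find $\eta_\beta$, take $w=\operatorname{diag}(2q)=\operatorname{diag}(1,0,\dots,0)$. Both factors of $H$ equal $1-h$, and the left side is $\frac38\int|X_{11}Y_{11}|^4$. The moments $\int|X_{11}|^{2\ell}=\ell!\,(M-1)!/(M+\ell-1)!$ then give the values stated below (7).

Combining (A2) and (A3), we have

$$
\tilde\mu_4-\tfrac12\tilde\mu_2^2=\frac{\eta_\beta\kappa[H]}8H(\Theta)+\frac1{32}\left(\frac{\kappa[\,|\cdot|^4]}{D(D+1)}-\frac{\Gamma_2^2}{D^2}\right)|\Theta|^4 .
$$

This is the quartic part of (4), which gives $B$ and $C$.

For $A$, let $Z=r'_{1\dots N}$. Adding a scatterer gives the exact recursions

$$
Z\to r'+tZ(1-rZ)^{-1}t',\qquad \sum_js_j\to\sum_js_j-\operatorname{tr}\ln(1-r^\dagger r)+2\operatorname{Re}\operatorname{tr}\ln(1-rZ). \tag{A4}
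$$

Since $\|Z\|\le1$, the running averages of the distribution of $Z$ have a subsequential limit. This limit is stationary, and $\sum_j\gamma_j$ is the mean increment in (A4) with respect to it. Let $m_\ell$ be the corresponding mean of $Z^{\otimes\ell}$.

In the stationarity equation for $m_\ell$, the coefficient of $m_{\ell'}$ is $O(\lambda^{|\ell-\ell'|})$, and for $\ell'=\ell$ it equals $\langle U^{\otimes\ell}\rangle+O(\lambda^2)$. Applying $\alpha_\ell$ thus improves the bounds $m_\ell=O(\lambda^{\min(\ell,i)})$ from $i$ to $i+1$. Starting at $i=0$, we obtain $m_\ell=O(\lambda^\ell)$. The equations for $\ell=1,2$ then give

$$
m_2=Z_2+O(\lambda^4),\qquad m_1=Z_1+Z_3+O(\lambda^5).
$$

Expanding the logarithms in (A4) yields $\sum_j\gamma_j=\Gamma+O(\lambda^6)$. Together with (4) and $\sum_j\rho_j^3=D[1+\beta(D-1)]$, this gives $A$.

***Appendix B: The joint distribution.***—We first show that $P_0$ has a spectral gap of order at least $\lambda^2$. For bounded real $q$ and small $\lambda$, the function $\psi$ in (12) lies between $1/2$ and $2$. Since $P_q$ preserves positivity, we can iterate (12) with $n=1$. For $g=g_N\cdots g_1$, this gives

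$$
\big\langle e^{q\cdot\sigma(g,b)}\big\rangle\le4\exp\Big\{N\Big[\frac{\Gamma_2}D\sum_jq_j(q_j+\rho_j)+O(\lambda^4)\Big]\Big\}. \tag{B1}
$$

Let $d_j(b,b')=\|v_j(b)\wedge v_j(b')\|$ be the sine of the angle between $v_j(b)$ and $v_j(b')$. We use the metric $d=\max_jd_j$ on $\mathcal B$. The two largest singular values of $g^{\wedge j}$ have product $n_{j-1}n_{j+1}$, where $n_0=1$ and $n_{M+1}=n_{M-1}$. Hence both $d_j(g\cdot b,g\cdot b')/d_j(b,b')$ and $e^{-(x_j-x_{j+1})}$ are at most

$$
J_j=\frac{n_{j-1}n_{j+1}}{\|g^{\wedge j}v_j(b)\|\,\|g^{\wedge j}v_j(b')\|}.
$$

Fix $0<\epsilon\le1/(16M)$ so small that $\tau^{-2\epsilon}$ is integrable, where $\tau=\min_j\tau_j$. By (13), $n_j^{4\epsilon}\lesssim\int\|g^{\wedge j}v_j(b)\|^{4\epsilon}$. Apply Hölder's inequality to the four factors of $J_j^\epsilon$, and bound each by (B1) with $q=\pm2\epsilon(1,\dots,1,0,\dots,0)$. With $\rho_{M+1}=-1$, the result is

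$$
\langle J_j^\epsilon\rangle\lesssim\exp\Big\{N\Big[\frac{\Gamma_2}D\Big(\frac\epsilon2(\rho_{j+1}-\rho_j)+4M\epsilon^2\Big)+O(\lambda^4)\Big]\Big\}\le e^{-c_0\lambda^2N} \tag{B2}
$$

for some $c_0>0$, because $\rho_{j+1}-\rho_j\le-1$. It follows that

$$
\langle e^{-\epsilon\zeta}\rangle\lesssim e^{-c_0\lambda^2N},\qquad \|P_0^N-\Pi_0\|\lesssim e^{-c_0\lambda^2N}. \tag{B3}
$$

Here the operators act on $\epsilon$-Hölder functions, and $\Pi_0$ averages over a stationary distribution on $\mathcal B$.

By (B3), the resolvent of $P_0$ is $O(\lambda^{-2})$ in the region $|z|\ge e^{-c_0\lambda^2/2}$, $|z-1|\ge c_0\lambda^2/4$. Also, $\|P_q-P_0\|\lesssim|q|$. The Neumann series for the resolvent of $P_q$ therefore converges in this region for $|q|\le c\lambda^2$, with $c$ small. So $P_q$ has a simple analytic eigenvalue $e^{\Lambda(q)}=1+O(|q|)$, with projection $\Pi_q=\Pi_0+O(|q|/\lambda^2)$. The rest of its spectrum lies in $|z|<e^{-c_0\lambda^2/2}$. The functional

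$$
p_q(F)=\frac{\int\Pi_qF}{\int\Pi_q1}
$$

is bounded uniformly in $\lambda$ and satisfies $p_qP_q=e^\Lambda p_q$.

Next we pass from $\sigma$ to $s$. The singular value decomposition used in (13) also gives $d(g\cdot b,b_N)\le e^{-\zeta}/\tau(k_2\cdot b)$. Hence

$$
\Big|e^{q\cdot(\sigma(g,b)-s)}F(g\cdot b)-F(b_N)\prod_j\Big(\frac{2\tau_j}{\tau_{j-1}}\Big)^{2q_j}\Big|\lesssim\tau^{-O(|q|)}\min\Big(1,\frac{e^{-\zeta}}\tau\Big)\le\tau^{-2\epsilon}e^{-\epsilon\zeta},
$$

where $\tau_0=1$ and the $\tau_j$ are evaluated at $k_2\cdot b$. Let $\mathcal A_0(q)$ be the integral of the product over $b$. It is analytic and non-random, with $\mathcal A_0(0)=1$. Multiplying by $e^{q\cdot s}$, integrating over $b$, and averaging over disorder gives

$$
\int P_q^NF=\mathcal A_0(q)\big\langle e^{q\cdot s}F(b_N)\big\rangle+O\big(e^{O(|q|N)-c_0\lambda^2N}\big),
$$

by (B3) and $|s|\lesssim N$. After decreasing $c$, this is (16) with $\mathcal A=\int\Pi_q1/\mathcal A_0$.

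It remains to identify the series. Applying $p_q$ to (12) gives $e^\Lambda=\mu+O(\lambda^{2n+2})$ for every $n$. For polynomial $F$, let $f=(1-P^{(0)})^{-1}(F-\int F)$. Then

$$
p_q(F)=\int F+p_q\big((P_q-P^{(0)})f\big)-(e^\Lambda-1)\,p_q(f). \tag{B4}
$$

On expanding in $\lambda$, the last two terms become values of $p_q$ on polynomials, multiplied by positive powers of $\lambda$. Iterating (B4) thus gives an asymptotic series whose coefficients are polynomials in $q$. By Cauchy's estimate, each derivative at $q=0$ costs a factor $\lambda^{-2}$ in the remainder. Since the order of truncation is arbitrary, both series can be differentiated term by term.

Finally, the first-order term in (B4) is $\lambda\int P^{(1)}f$, which is affine in $q$. It vanishes at $q=-\rho$, because $e^{-\rho\cdot\sigma(g,b)}$ is the Jacobian of $b\mapsto g\cdot b$ [15, Ch. I, Lemma 5.19]. With $\Theta'=2X\operatorname{diag}(q+\rho)Y^\dagger$, it therefore equals

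$$
\int(\langle r'\rangle,\Theta')\,f=\int(Z_1,\Theta')\,(1-P^{(0)})f=\int(Z_1,\Theta')\,F .
$$

This is (17).

**References**

[1] P. W. Anderson, D. J. Thouless, E. Abrahams, and D. S. Fisher, Phys. Rev. B **22**, 3519 (1980).

[2] A. B. Culver, P. Sathe, and R. Roy, *Scattering expansion for localization in one dimension*, arXiv:2210.07999.

[3] A. B. Culver, P. Sathe, and R. Roy, *Scattering expansion for localization in one dimension: From disordered wires to quantum walks*, arXiv:2211.13368.

[4] R. Schrader, H. Schulz-Baldes, and A. Sedrakyan, *Perturbative test of single parameter scaling for 1D random media*, arXiv:math-ph/0405019.

[5] O. N. Dorokhov, JETP Lett. **36**, 318 (1982); P. A. Mello, P. Pereyra, and N. Kumar, Ann. Phys. **181**, 290 (1988); reviewed in C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

[6] R. A. Römer and H. Schulz-Baldes, arXiv:0910.5808; A. W. W. Ludwig, H. Schulz-Baldes, and M. Stolz, arXiv:1212.0322.

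[7] C. Sadel and H. Schulz-Baldes, arXiv:0802.2909; S. Bachmann, M. Butz, and W. De Roeck, arXiv:1204.0823.

[8] B. Derrida, K. Mecheri, and J.-L. Pichard, J. Physique **48**, 733 (1987).

[9] A. Grabsch, *Exact Lyapunov spectrum and localization length of the multichannel disordered Schrödinger equation*, arXiv:2611.34455.

[10] A. Hüffmann, J. Phys. A **23**, 5733 (1990).

[11] J. Vanneste, Phys. Rev. E **81**, 036701 (2010).

[12] V. N. Tutubalin, Theory Probab. Appl. **10**, 15 (1965); C. Texier, arXiv:1907.08512.

[13] É. Le Page, Lecture Notes in Math. **928**, 258 (1982); P. Bougerol and J. Lacroix, *Products of Random Matrices with Applications to Schrödinger Operators* (Birkhäuser, 1985).

[14] D. Dolgopyat and R. Krikorian, Duke Math. J. **136**, 475 (2007).

[15] S. Helgason, *Groups and Geometric Analysis* (Academic Press, 1984).
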